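\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\bA}{\mathbb A}
\newcommand{\bV}{\mathbb V}
\newcommand{\bH}{\mathbb H}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\nl}[1]{\|#1\|_\lambda}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Interacting elastic systems with different operators]{Sharp regularity and stability for interacting elastic systems with degenerate damping: the case of different principal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N\ge2$ abstract elastic equations coupled by a fractional damping that acts only on the sum of the velocities. Sharp results were known for two equations whose principal operators are multiples of one operator. Ammari, Shel and Tebou left open the case of different operators. First, we determine the optimal resolvent exponent, and deduce analyticity, Gevrey regularity and decay rates, when the principal operators are ordered as quadratic forms. They need not commute or have the same order, and their differences may be of lower order. Next, we show that the known lack of analyticity for damping powers $\theta\in(1/2,1)$ does not extend to different operators. Finally, for operators with a common form domain, we remove the ordering and give, for each $\theta\in[-1,1]$, a necessary and sufficient condition for the resolvent estimate of the proportional case. For $\theta>1/2$ this characterization assumes elliptic regularity. Applications to membranes and plates are given.
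\end{abstract}

\maketitle
\tableofcontents

\section{Problem formulation and statements of main results}

Throughout, $H$ is a complex Hilbert space and $N\ge2$. We write $(\cdot,\cdot)$ and $|\cdot|$ for the inner product and norm of both $H$ and $H^N$. Let $A_1,\dots,A_N$ be unbounded positive self-adjoint operators on $H$ with bounded inverses, and let $B$ be self-adjoint and nonnegative. We consider the system
\begin{equation}\label{sys}
y_j''+A_jy_j+B(y_1'+\dots+y_N')=0\quad\text{in }(0,\infty),\qquad j=1,\dots,N.
\end{equation}
Denote by $a_j$ and $b$ the forms of $A_j$ and $B$, write $a_j(x)=a_j(x,x)$ and likewise for other forms, and put $V_j=D(A_j^{1/2})$. The inequality $S\le T$ means that $D(T^{1/2})\subset D(S^{1/2})$ and $|S^{1/2}x|\le|T^{1/2}x|$ on $D(T^{1/2})$. We write $S\asymp T$ if $cT\le S\le CT$. The letters $c$ and $C$ stand for positive constants, which never depend on the frequency $\la$ or on the vectors being estimated. Set
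\begin{gather*}
\bV=V_1\times\dots\times V_N,\qquad a(u,v)=\sum_j a_j(u_j,v_j),\qquad \Sigma v=\sum_jv_j,\\
\bV_0=\{v\in\bV:\ \Sigma v\in D(B^{1/2})\}.
\end{gather*}
Under the hypotheses used below, $\bV_0$ contains $(V_N)^N$, so it is dense in $H^N$. The energy space is $\cH=\bV\times H^N$, with $\|(u,v)\|^2=a(u)+|v|^2$. Let $D(\cA)$ be the set of pairs $(u,v)\in\bV\times\bV_0$ for which some $h\in H^N$ satisfies
\[
a(u,\psi)+b(\Sigma v,\Sigma\psi)=(h,\psi),\qquad\forall\psi\in\bV_0,
\]
and put $\cA(u,v)=(v,-h)$. Then
\begin{equation}\label{diss}
\Re(\cA Z,Z)_{\cH}=-b(\Sigma v),\qquad\forall Z=(u,v)\in D(\cA).
\end{equation}
For $z\ne0$, the equation $(z-\cA)(u,v)=(f,g)$ is equivalent to $v\in\bV_0$, $zu=v+f$ and
\begin{equation}\label{weak}
a(v,\psi)+z^2(v,\psi)+z\,b(\Sigma v,\Sigma\psi)=z(g,\psi)-a(f,\psi),\qquad\forall\psi\in\bV_0.
\end{equation}
For $z=1$, the Lax--Milgram theorem solves this problem. Hence $\cA$ is maximal dissipative and generates a contraction semigroup $(S(t))_{t\ge0}$ on $\cH$. Our results concern
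\[
M(\la)=\max_{\pm}\|(\pm i\la-\cA)^{-1}\|_{\mathcal L(\cH)},\qquad\la>0,
\]
with $M(\la)=\infty$ if $i\la$ or $-i\la$ lies in the spectrum.

For one equation with $B\asymp A^\theta$, Chen and Triggiani \cite{CT1,CT2} proved analyticity when $1/2\le\theta\le1$, and Gevrey regularity when $0<\theta<1/2$. Our starting point is the paper \cite{AST} of Ammari, Shel and Tebou, which treats \eqref{sys} with
\begin{equation}\label{model}
N=2,\quad A_j=\alpha_jA,\quad 0<\alpha_1<\alpha_2,\quad B=\gamma A^\theta,\quad\gamma>0,\quad-1\le\theta\le1.
\end{equation}
They proved differentiability for $0<\theta<1$, Gevrey regularity for $0<\theta\le1/2$, lack of analyticity for $\theta>1/2$, and exponential or optimal polynomial decay according as $\theta\ge0$ or $\theta<0$. Kuang, Liu and Tebou \cite{KLT} then found the optimal regularity, including analyticity at $\theta=1/2$. Together, these papers give for \eqref{model} the sharp estimate
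\begin{equation}\label{est}
M(\la)=O\big(\la^{-2\min\{\theta,\,1-\theta\}}\big)\quad\text{as }\la\to\infty.
\end{equation}
The case of different operators is stated as an open problem in \cite[Remark 4.1]{AST}. Related papers deal with a nondegenerate damping matrix \cite{AST2}, with localized viscous damping for waves of distinct constant speeds or for a plate and a membrane \cite{T1,T2}, with localized structural damping for two proportional plates \cite{AHT}, and with polynomial decay for equations that share one operator and are coupled by constant matrices \cite{RZ}.

We address two questions:
\begin{itemize}
\item If the inequality $\alpha_1<\alpha_2$ is replaced by inequalities between the forms $a_j$, what is the best resolvent estimate?
\item If no such inequality is assumed, when exactly does \eqref{est} hold?
\end{itemize}

For the first question, let $0\le\sigma\le\nu\le1$, $0\le\tau\le1$ and $\theta\le\tau$. We assume, for $j=2,\dots,N$, that $V_j\subset V_{j-1}$, with equality if $\nu<1$, and that
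\begin{equation}\label{H1}\tag{H1}
c|A_j^{\sigma/2}x|^2\le a_j(x)-a_{j-1}(x)\le C|A_j^{\nu/2}x|^2,\qquad\forall x\in V_j.
\end{equation}
The condition on the domains is part of \eqref{H1}. The main case is $\sigma=\nu=1$, where \eqref{H1} says only that $A_j\ge(1+c)A_{j-1}$ for some $c>0$. For the damping we assume
\begin{equation}\label{H2}\tag{H2}
B\le CA_2^\tau,\qquad B\ge cA_N^\theta\ \text{ if }\theta\ge0,\qquad B\ge cA_1^\theta\ \text{ if }\theta<0.
\end{equation}
No commutation or compactness is required.

\begin{thm}\label{main}
Assume \eqref{H1} and \eqref{H2}, and set
\[
s=2\min\{\theta+\sigma-\nu,\ 2\sigma-1-\tau\}.
\]
For every $\la_0>0$ there is $C>0$ such that
\begin{equation}\label{mainest}
M(\la)\le C\la^{-s},\qquad\forall\la\ge\la_0.
\end{equation}
Consequently:
\begin{enumerate}
\item[(i)] The semigroup is analytic if $s=1$, and of Gevrey class $\delta$ for every $\delta>1/s$ if $0<s<1$.
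\item[(ii)] If $B\le CA_1$ for some $C$, the semigroup is exponentially stable when $s\ge0$, and when $s<0$ it satisfies
\[
\|S(t)Z^0\|\le C(1+t)^{-1/|s|}\|Z^0\|_{D(\cA)},\qquad\forall t\ge0,\quad\forall Z^0\in D(\cA).
\]
Otherwise, $0$ belongs to the spectrum of $\cA$.
\end{enumerate}
In particular, \eqref{est} holds for all $N$ and all $\theta\in[-1,1]$ whenever $(1+c)A_{j-1}\le A_j\le CA_1$ for $j\ge2$ and $B\asymp A_1^\theta$.
\end{thm}

\begin{thm}\label{opt}
{\rm(i)} For all $N,\sigma,\nu,\tau,\theta$ as above, there is a system satisfying \eqref{H1} and \eqref{H2}, with $A_j\asymp A_1$ and $A_j^{-1}$ compact, such that
\[
\limsup_{\la\to\infty}\la^sM(\la)>0.
\]
{\rm(ii)} For every $\theta\in(1/2,1)$, there is a system with $N=2$, $2A_1\le A_2\le18A_1$, $A_1^{-1}$ compact and $B=A_1^\theta$, whose semigroup is analytic.
\end{thm}

For the second question we drop \eqref{H1} and \eqref{H2}, and assume
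\begin{equation}\label{H3}\tag{H3}
V_1=\dots=V_N,\qquad B\asymp A^\theta\ \text{ with }A:=A_1,\qquad-1\le\theta\le1.
\end{equation}
For a positive self-adjoint operator $T$, let $W(T;\la,h)$ be the range of the spectral projection $\one_{[\la-h,\la+h]}(T^{1/2})$. Put $\bA=\operatorname{diag}(A_1,\dots,A_N)$. Given $\kappa\le1$, we say that $(T_\kappa)$ holds if there is $\ve\in(0,1/2]$ such that, for all large $\la$,
\[
|\Sigma v|\ge\ve|v|,\qquad\forall v\in W(\bA;\la,\ve\la^\kappa).\tag{$T_\kappa$}
\]
This says that the $N$ subspaces $W(A_j;\la,\ve\la^\kappa)$ are uniformly linearly independent.

When $\theta>1/2$, the damping nearly imposes the constraint $\Sigma v=0$, and a second operator becomes relevant. Let $\bH_c=\{v\in H^N:\Sigma v=0\}$, and let $\bA_c$ be the self-adjoint operator on $\bH_c$ defined by the restriction of $a$ to $\bV\cap\bH_c$. We shall use the elliptic regularity property
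\begin{equation}\label{R}\tag{R}
D(A_j)=D(A)\ \text{ for all }j,\qquad D(\bA_c)\subset D(A)^N.
\end{equation}
Under \eqref{R}, put $\Phi v=\sum_jA_jv_j$. We say that $(T^c_\kappa)$ holds if there is $\ve\in(0,1/2]$ such that, for all large $\la$,
\[
|A^{-1/2}\Phi v|\ge\ve\la|v|,\qquad\forall v\in W(\bA_c;\la,\ve\la^\kappa).\tag{$T^c_\kappa$}
\]
For $N=2$, this is a lower bound for $A_1-A_2$ on spectral subspaces of $(A_1+A_2)/2$.

\begin{thm}\label{iff}
Assume \eqref{H3}.
\begin{enumerate}
\item[(i)] For $-1<\theta\le1/2$, estimate \eqref{est} holds if and only if $(T_{2\theta})$ holds. The same is true for $\theta=-1$, with $\la|A^{-1/2}\Sigma v|$ in place of $|\Sigma v|$ in $(T_{-2})$.
\item[(ii)] For $1/2<\theta\le1$ and under \eqref{R}, estimate \eqref{est} holds if and only if $(T^c_{2-2\theta})$ holds.
\item[(iii)] Condition $(T_1)$ implies \eqref{est} for every $\theta\in[-1,1]$, without \eqref{R}.
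\item[(iv)] If $\theta\le1/2$, or if \eqref{R} holds, then $\limsup_{\la\to\infty}\la^{2\min\{\theta,1-\theta\}}M(\la)>0$.
\end{enumerate}
In particular, under \eqref{R}, the semigroup is analytic if and only if $\theta=1/2$ and $(T_1)$ holds.
\end{thm}

\begin{rem}
By Theorem \ref{iff}, $(T_1)$ is the exact substitute for the condition $\alpha_1\ne\alpha_2$. It is equivalent to analyticity for one damping $B\asymp A^{1/2}$, and also to the validity of \eqref{est} for all $\theta\in[-1,1]$ and all $B\asymp A^\theta$. Section \ref{ex} shows that, for membranes with continuous coefficients, it is equivalent to \eqref{H1} with $\sigma=\nu=1$, up to relabelling.
\end{rem}

\begin{rem}
Theorem \ref{opt}(ii) shows that the non-analyticity result \cite[Theorem 1.1(i)]{AST} fails for different operators, and that \eqref{R} cannot be deleted from Theorem \ref{iff}(iv). For a fixed $\theta>1/2$ and without \eqref{R}, we obtain only a sufficient condition for \eqref{est}. In this paper, optimality refers to the resolvent exponent. By Lemma \ref{known}, it includes optimality of the polynomial decay rates.
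\end{rem}

\begin{rem}
The proofs in \cite{AST} test each equation against a multiple of the other unknown, so that the proportional principal parts cancel. We use instead the partial sums $v_j+\dots+v_N$, for which the principal parts add up to a positive form (Lemma \ref{mult}). This is a quantitative version of a classical argument for the linear independence of eigenvectors of monotone operator functions; see \cite{EL} for that theory. Conditions on spectral subspaces go back to the wave packet criteria of \cite{RTTT,CPSST}, and Lemma \ref{lower} is related to the resolvent lower bounds of \cite{CPSST}. For $\sigma=\nu=0$ and $\theta=\tau$, our rate $t^{-1/(2+2\tau)}$ agrees with the one found in \cite{RZ} for constant coupling matrices.
\end{rem}

\section{Some technical lemmas}

We use the L\"owner--Heinz inequality without further mention: if $0<S\le T$, then $S^\mu\le T^\mu$ and $T^{-\mu}\le S^{-\mu}$ for $0\le\mu\le1$. In particular, if $V_1=\dots=V_N$, the closed graph theorem gives $A_j^\mu\asymp A_1^\mu$ for $|\mu|\le1$.

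\begin{lem}\label{known}
The following statements hold for a contraction semigroup on a Hilbert space with generator $\cA$, the asymptotics being taken as $\la\to\infty$.
\begin{enumerate}
\item[(a)] {\rm(\cite[Section 3.7]{ABHN})} It is analytic if and only if $M(\la)=O(\la^{-1})$.
\item[(b)] {\rm(\cite{Ta})} If $M(\la)=O(\la^{-s})$ with $0<s<1$, it is of Gevrey class $\delta$ for $t>0$, for every $\delta>1/s$.
\item[(c)] {\rm(\cite{Hu,Pr,BT})} Suppose that the spectrum of $\cA$ does not meet $i\mathbb R$. The semigroup is exponentially stable if and only if $M(\la)=O(1)$. For $\alpha>0$, one has $\|S(t)\cA^{-1}\|=O(t^{-1/\alpha})$ as $t\to\infty$ if and only if $M(\la)=O(\la^\alpha)$.
\end{enumerate}
\end{lem}

For $\la>0$, put
\begin{gather*}
m_j(x,y)=a_j(x,y)-\la^2(x,y),\qquad m(v,\psi)=\sum_jm_j(v_j,\psi_j),\\
\nl\psi^2=a(\psi)+\la^2|\psi|^2.
\end{gather*}
Note that $|m(v,\psi)|\le\nl v\nl\psi$. The notation of the next lemma is used in all our upper bounds.

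\begin{lem}\label{res}
Let $Z=(u,v)\in D(\cA)$, and set
\[
p=\Sigma v,\qquad X=\nl v,\qquad F=\|(\pm i\la-\cA)Z\|.
\]
Then, for all $\psi\in\bV_0$,
\begin{gather}
|m(v,\psi)\pm i\la\,b(p,\Sigma\psi)|\le F\nl\psi,\label{r1}\\
\la\,b(p)\le FX,\label{r2}\\
|m(v,\psi)|\le F\nl\psi+(\la FX)^{1/2}\,b(\Sigma\psi)^{1/2}.\label{r3}
\end{gather}
If $X\le KF$ for all $Z$ and both signs, then $M(\la)\le(K+1)/\la$.
\end{lem}

\begin{proof}
Equation \eqref{weak} gives \eqref{r1}. Taking $\psi=v$ and the imaginary part gives \eqref{r2}, and \eqref{r3} follows. Since $\pm i\la u=v+f$, we have $\la\|Z\|\le X+F\le(K+1)F$. Thus $\pm i\la$ is not an approximate eigenvalue. A spectral point on $i\mathbb R$ would lie on the boundary of the spectrum, and would therefore be an approximate eigenvalue. This proves the last assertion.
\end{proof}

\begin{lem}\label{ell}
Let $T$ be a positive self-adjoint operator with form $\mathfrak t$, let $0<h\le\la$, and let $J\subset[0,\infty)$ be a Borel set at distance at least $h$ from $\la$. For $x\in D(T^{1/2})$, put $x'=\one_J(T^{1/2})x$ and $\psi=\operatorname{sgn}(T-\la^2)x'$. Then $\mathfrak t(\psi)=\mathfrak t(x')$, $|\psi|=|x'|$, and
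\[
\mathfrak t(x,\psi)-\la^2(x,\psi)\ge\frac{h}{3\la}\big(\mathfrak t(x')+\la^2|x'|^2\big).
\]
\end{lem}

\begin{proof}
For $\mu\in J$ we have $\frac{|\mu^2-\la^2|}{\mu^2+\la^2}\ge\frac{|\mu-\la|}{\mu+\la}\ge\frac h{3\la}$. Apply the spectral theorem.
\end{proof}

\begin{lem}\label{lower}
Let $v\in\bV_0$ with $|v|=1$, and let $\alpha,\beta\ge0$ satisfy
\[
|m(v,\psi)|\le\la\big(\alpha|\psi|+\beta\,b(\Sigma\psi)^{1/2}\big),\qquad\forall\psi\in\bV_0.
\]
Then $1/M(\la)\le2\big(\alpha+\beta^2+b(\Sigma v)\big)$.
\end{lem}

\begin{proof}
We may assume that $M=M(\la)$ is finite. Let $(u',v')=(i\la-\cA)^{-1}(0,v)$. Then $|v'|\le M$, and $b(\Sigma v')\le M$ by \eqref{diss}. Equation \eqref{weak}, tested with $v$, reads
\[
\overline{m(v,v')}+i\la\,b(\Sigma v',\Sigma v)=i\la.
\]
Hence $1\le\alpha M+M^{1/2}\big(\beta+b(\Sigma v)^{1/2}\big)\le\frac12+M\big(\alpha+\beta^2+b(\Sigma v)\big)$.
\end{proof}

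\begin{lem}\label{mult}
Suppose that $V_j\subset V_{j-1}$ and that $d_j=a_j-a_{j-1}$ is nonnegative on $V_j$, for $j\ge2$. Given $v\in\bV$ and $r\in V_N$, set
\[
w_j=v_j+\dots+v_N,\qquad w_{N+1}=0,\qquad p=w_1,\qquad\psi_j=w_j+w_{j+1}-r.
\]
Then $\psi\in\bV$ and
\begin{equation}\label{key}
2\Re\,m_1(p,p-r)+\sum_{j=2}^Nd_j(w_j)\le a_N(r)-a_1(r)+2|m(v,\psi)|.
\end{equation}
\end{lem}

\begin{proof}
The vectors $w_j$, $w_{j+1}$ and $r$ lie in $V_j$. Since $v_j=w_j-w_{j+1}$ and $m_j$ is Hermitian,
\[
\Re\,m_j(v_j,\psi_j)=\Re\,m_j(w_j,w_j-r)-\Re\,m_j(w_{j+1},w_{j+1}-r).
\]
Summing over $j$ and using $m_j-m_{j-1}=d_j$, we obtain
\[
\Re\,m(v,\psi)=\Re\,m_1(p,p-r)+\sum_{j=2}^N\Re\,d_j(w_j,w_j-r).
\]
Finally, $2\Re\,d_j(w_j,w_j-r)\ge d_j(w_j)-d_j(r)$, and the numbers $d_j(r)$ add up to $a_N(r)-a_1(r)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first prove \eqref{mainest}, and then derive its consequences.

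\medskip\noindent
{\bf Part 1: The resolvent estimate.} Let $\la\ge\la_0$. We keep the notation of Lemmas \ref{res} and \ref{mult}, and set
\begin{gather*}
E=FX+\la^{\tau-1/2}F^{1/2}X^{3/2},\qquad G=E+\la^{2\nu-2\theta}b(p),\\
Q=\sum_{j=2}^Nd_j(w_j).
\end{gather*}
Step 1 describes the multipliers that we may use. Step 2 bounds $Q$ and $a_1(p)$, and Step 3 recovers the whole energy from these two quantities.

\medskip\noindent
{\bf Step 1.} The form $b$ need not be defined on all of $V_1$, so the first component requires care. Call $\psi$ \emph{admissible} if $\psi=\psi'$ or $\psi=(p,0,\dots,0)+\psi'$, where
\[
\psi'\in\bV,\qquad\psi_1'\in V_2,\qquad\nl{\psi'}^2+a_2(\psi_1')\le CX^2.
\]
Since the forms increase with $j$,
\begin{equation}\label{tails}
a_j(w_k)+\la^2|w_k|^2\le NX^2\qquad\text{for }j\le k.
\end{equation}
By \eqref{H2}, $b(x)\le C\la^{2\tau-2}(a_2(x)+\la^2|x|^2)$ for $x\in V_2$. An admissible $\psi$ therefore belongs to $\bV_0$ and satisfies $\nl\psi\le CX$ and $b(\Sigma\psi)^{1/2}\le b(p)^{1/2}+C\la^{\tau-1}X$. Now \eqref{r2} and \eqref{r3} give
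\begin{equation}\label{adm}
|m(v,\psi)|\le CE\qquad\text{for admissible }\psi.
\end{equation}
By \eqref{tails}, the multiplier of Lemma \ref{mult} is admissible, with $\psi_1'=w_2-r$, provided that $a_N(r)+\la^2|r|^2\le C\la^2|p|^2$. Each $r$ chosen in the next step has this property.

\medskip\noindent
{\bf Step 2.} We claim that
\begin{equation}\label{Q}
Q\le CG,\qquad a_1(p)\le C\la^{2-2\nu}G.
\end{equation}

\emph{Case $\nu=1$, $\theta\ge0$.} Take $r=\one_{[0,\la^2]}(A_N)p$. Then
\[
2\Re\,m_1(p,p-r)\ge a_1(p)-a_1(r)-2\la^2|p-r|^2.
\]
We use \eqref{key}, \eqref{adm}, the inequality $\min\{t,\la^2\}\le\la^{2-2\theta}t^\theta$ and \eqref{H2} to get
\[
a_1(p)+Q\le a_N(r)+2\la^2|p-r|^2+CE\le2\la^{2-2\theta}|A_N^{\theta/2}p|^2+CE\le CG.
\]

\emph{Case $\nu=1$, $\theta<0$.} Take $r=0$, so that $2a_1(p)+Q\le2\la^2|p|^2+CE$. For $t>0$ we have $2\la^2\le t+(2\la^2)^{1-\theta}t^\theta$. Hence $2\la^2|p|^2\le a_1(p)+C\la^{2-2\theta}b(p)$, and again $a_1(p)+Q\le CG$.

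\emph{Case $\nu<1$.} Here $A_j\asymp A_1$ for all $j$, and $B\ge cA_1^\theta$. Take $r=\one_{[0,2\la^2]}(A_1)p$. Then $2m_1(p,p-r)=2m_1(p-r)\ge a_1(p-r)$. The upper bound in \eqref{H1} gives
\[
a_1(p-r)+Q\le C|A_1^{\nu/2}r|^2+CE\le C(1+\la^{2\nu-2\theta})b(p)+CE\le CG,
\]
since $b(p)\le FX/\la_0$. Also $a_1(r)\le C\la^{2-2\theta}b(p)\le C\la^{2-2\nu}G$. This proves \eqref{Q}.

\medskip\noindent
{\bf Step 3.} Let $j\ge2$. By \eqref{H1}, and because $A_j^\sigma\le A_{j+1}^\sigma$ when $j<N$,
\[
|A_j^{\sigma/2}v_j|^2\le2|A_j^{\sigma/2}w_j|^2+2|A_j^{\sigma/2}w_{j+1}|^2\le CQ.
\]
Let $v_j^0$ be the projection of $v_j$ onto $W(A_j;\la,\la/2)$, and let $v_j'=v_j-v_j^0$. Then
\[
a_j(v_j^0)+\la^2|v_j^0|^2\le C\la^{2-2\sigma}|A_j^{\sigma/2}v_j|^2\le C\la^{2-2\sigma}G.
\]
The vector with $j$-th component $\operatorname{sgn}(A_j-\la^2)v_j'$ and other components zero is admissible. Lemma \ref{ell} and \eqref{adm} thus give $a_j(v_j')+\la^2|v_j'|^2\le CE$. Therefore
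\begin{equation}\label{j2}
\sum_{j\ge2}\big(a_j(v_j)+\la^2|v_j|^2\big)\le C\la^{2-2\sigma}G.
\end{equation}
Since $v_1=p-w_2$ and $\sigma\le\nu$, estimates \eqref{Q} and \eqref{j2} give $a_1(v_1)\le C\la^{2-2\sigma}G$. The vector $(v_1,0,\dots,0)$ is admissible, so $\la^2|v_1|^2\le a_1(v_1)+CE$. We have shown that
\begin{equation}\label{XG}
X^2\le C\la^{2-2\sigma}G.
\end{equation}
Put $s_1=2(\theta+\sigma-\nu)$ and $s_2=2(2\sigma-1-\tau)$. By \eqref{r2} and \eqref{XG},
\[
X^2\le C\big(\la^{1-s_1}+\la^{2-2\sigma}\big)FX+C\big(\la^{1-s_2}F\big)^{1/2}X^{3/2}.
\]
Now $s=\min\{s_1,s_2\}\le(s_1+s_2)/2\le2\sigma-1\le1$. Young's inequality yields $X\le C\la^{1-s}F$, and Lemma \ref{res} gives \eqref{mainest}.

\medskip\noindent
{\bf Part 2: Regularity and decay.} Assertion (i) follows from Lemma \ref{known}. If $B\le CA_1$, then $\bV_0=\bV$. The equation $-\cA(u,v)=(f,g)$ then amounts to $v=-f$ and $a(u,\psi)=(g,\psi)+b(\Sigma f,\Sigma\psi)$ for all $\psi\in\bV$, which has a unique solution. As $\la_0$ is arbitrary, the spectrum does not meet $i\mathbb R$, and Lemma \ref{known}(c) applies. If $B\le CA_1$ holds for no $C$, the closed graph theorem shows that $\bV_0\ne\bV$. The range of $\cA$ lies in $\bV_0\times H^N$, so $\cA$ is not onto. \qed

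\begin{rem}\label{lot}
If $\sigma>0$, one may subtract a term $C_1|x|^2$ from the left side of \eqref{H1} and keep \eqref{mainest} for large $\la$. Indeed, the operators $A_j+jC_1$ then satisfy \eqref{H1} and \eqref{H2}, and passing to their forms changes $m(v,\psi)$ by at most $C\la^{-2}X\nl\psi$. Steps 1--3 apply to these forms with $E+\la^{-2}X^2$ in place of $E$. The extra term $C\la^{-2\sigma}X^2$ in \eqref{XG} is absorbed for large $\la$.
\end{rem}

\section{Proof of Theorem \ref{opt}}

The first part gives one example for each of the exponents $s_1$ and $s_2$ above. The second part constructs the analytic semigroup.

\medskip\noindent
{\bf Part 1: Optimality of the exponent.} Let $H=\bigoplus_{n\ge1}\mathbb C^2$, and let $A=n^2I$ on the $n$-th block. All the operators below are block diagonal, and all real powers of $A_j$ are comparable with those of $A$.

Suppose first that $s=s_1$. Put $\ve_n=n^{\sigma-\nu}/2$ and $e_n^\pm=(\cos\ve_n,\pm\sin\ve_n)$, and let $P_n^\pm$ be the orthogonal projection of $\mathbb C^2$ onto $(e_n^\pm)^\perp$. Take $B=A^\theta$ and, on the $n$-th block,
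\begin{gather*}
A_1=n^2I-\tfrac12n^{2\nu}P_n^-,\qquad A_2=n^2I+\tfrac12n^{2\nu}P_n^+,\\
A_j=(n^2+jn^{2\nu})I\qquad(j\ge3).
\end{gather*}
On this block $A_2-A_1=n^{2\nu}\operatorname{diag}(\sin^2\ve_n,\cos^2\ve_n)$, so \eqref{H1} holds, as does \eqref{H2}. For $\la=n$, the unit vector $v=2^{-1/2}(e_n^-,-e_n^+,0,\dots,0)$ satisfies $m(v,\cdot)=0$, and
\[
b(\Sigma v)=2n^{2\theta}\sin^2\ve_n\le n^{s_1}/2.
\]
Lemma \ref{lower} gives $M(n)\ge n^{-s_1}$.

Suppose next that $s=s_2$. Take $A_j=A+(j-1)A^\sigma$ and $B=A^\tau$, which satisfy both hypotheses. Let $e$ be a unit vector of the $n$-th block, and write $A_je=\omega_je$. By the intermediate value theorem, there is $\la>0$ with $\la^2\in(\omega_1,\omega_2)$ and $\sum_j(\omega_j-\la^2)^{-1}=0$. Set $v_j=k(\omega_j-\la^2)^{-1}e$, with $k>0$ chosen so that $|v|=1$. Then
\[
k\le\la^2-\omega_1\le n^{2\sigma},\qquad\Sigma v=0,\qquad m(v,\psi)=k(e,\Sigma\psi).
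\]
Lemma \ref{lower}, with $\alpha=0$ and $\beta=k\la^{-1}n^{-\tau}$, gives $1/M(\la)\le2n^{s_2}$. Since $n\le\la\le\sqrt2\,n$, assertion (i) follows.

\medskip\noindent
{\bf Part 2: An analytic semigroup for $1/2<\theta<1$.} Let $H=\ell^2$, with canonical basis $(e_k)_{k\ge1}$. Define $\xi_1=2$ and $\xi_{k+1}^{2-2\theta}=\xi_k$, so that $\xi_{k+1}/\xi_k\to\infty$. Let $\Gamma$ be the tridiagonal matrix with diagonal entries $10$ and adjacent entries $-4$. Then $2I\le\Gamma\le18I$. Take
\[
A_1e_k=\xi_k^2e_k,\qquad B=A_1^\theta,\qquad a_2(x)=(\Gamma A_1^{1/2}x,A_1^{1/2}x)\ \text{ on }V_2=V_1.
\]
Suppose that the semigroup is not analytic. By Lemmas \ref{known} and \ref{res}, there is a sequence of pairs $(\la,Z)$ with $\la\to\infty$, $X=1$ and $F\to0$. We omit the index of this sequence.

Write $v=v^-+v^0+v^+$, where the three terms contain the coordinates with $\xi_k<\la/6$, $\la/6\le\xi_k\le2\la$ and $\xi_k>2\la$ respectively. Each term is bounded in $\nl\cdot$. We have $a(v^+)\ge4\la^2|v^+|^2$ and $a(v^-)\le\frac12\la^2|v^-|^2$. Hence, for $\psi=v^+-v^-$,
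\[
\Re\,m(v^++v^-,\psi)=m(v^+)-m(v^-)\ge\tfrac13\big(\nl{v^+}^2+\nl{v^-}^2\big).
\]
Since $b(p,\Sigma\psi)$ is real, \eqref{r1} gives $|\Re\,m(v,\psi)|\le CF$. Therefore
\[
\nl{v^+}^2+\nl{v^-}^2\le C\big(F+\nl{v^0}\big).
\]
It suffices to show that $\nl{v^0}\to0$, which contradicts $X=1$.

For large $\la$, at most one $\xi_n$ lies in $[\la/6,2\la]$. We may assume that there is one, since otherwise $v^0=0$. Put $x=A_1^{1/2}v_1$ and $y=A_1^{1/2}v_2$. Then $\nl{v^0}\le C(|x_n|+|y_n|)$. By \eqref{r2},
\[
\sum_k\la\xi_k^{2\theta-2}|x_k+y_k|^2\to0.
\]
For $k\le n+1$ the weights are at least $\la/\xi_n\ge1/2$, so
\begin{equation}\label{xy}
x_n+y_n\to0,\qquad x_{n+1}+y_{n+1}\to0.
\end{equation}
Let $\zeta\in\ell^2$ be supported in $\{k\ge n+1\}$, with $|\zeta|\le2$, and put $\varphi=A_1^{-1/2}\zeta$. Then
\[
a_j(\varphi)\le C,\qquad\la\,b(\varphi)\le4\la/\xi_n\le24,\qquad\la|\varphi|\le2\la/\xi_{n+1}\to0.
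\]
Using $(\varphi,0)$ and $(0,\varphi)$ in \eqref{r3}, we obtain $(x,\zeta)\to0$ and $(y,\Gamma\zeta)\to0$. The choice $\zeta=e_{n+1}$ gives $x_{n+1}\to0$, hence $y_{n+1}\to0$ by \eqref{xy}. For $\zeta=\sum_{k\ge n+1}2^{n+1-k}e_k$ we have $\Gamma\zeta=-4e_n+8e_{n+1}$. Thus $y_n\to0$, and then $x_n\to0$ by \eqref{xy}. \qed

\section{Proof of Theorem \ref{iff}}

Parts 1 and 2 prove the sufficiency statements. Part 3 proves necessity and assertion (iv). The final assertion of the theorem then follows from (i), (iv) and Lemma \ref{known}(a).

Let $\la\ge1$ be large, and put $K=\la^{|1-2\theta|}$ and $\tau=\max\{\theta,0\}$. By Lemma \ref{res}, estimate \eqref{est} follows from $X\le CKF$. By \eqref{H3},
\begin{equation}\label{bpsi}
b(\Sigma\psi)^{1/2}\le C|\bA^{\theta/2}\psi|\le C\la^{\tau-1}\nl\psi,\qquad\forall\psi\in\bV.
\end{equation}
Here $\tau$ may be replaced by $\theta$ if $\psi=\one_{[\la/2,\infty)}(\bA^{1/2})\psi$. Moreover,
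\begin{equation}\label{pack}
|A^{\mu/2}\Sigma\psi|\le C\la^\mu|\psi|,\qquad\forall\psi\in W(\bA;\la,\la/2),\quad|\mu|\le1.
\end{equation}

\medskip\noindent
{\bf Part 1: Sufficiency in (i), and proof of (iii).} Let $\kappa=\min\{2\theta,1\}$ and assume $(T_\kappa)$, which is implied by $(T_1)$. From $|\Sigma\psi|^2\le|A^{\theta/2}\Sigma\psi|\,|A^{-\theta/2}\Sigma\psi|$ and \eqref{pack}, we get
\begin{equation}\label{obs}
b(\Sigma\psi)^{1/2}\ge c\la^\theta|\psi|,\qquad\forall\psi\in W(\bA;\la,\ve\la^\kappa).
\end{equation}
For $\theta=-1$, the modified condition in (i) gives \eqref{obs} directly. Only \eqref{obs} is used below.

Write $v=v^0+v^1+v^2$, where $v^0$ is the projection of $v$ onto $W(\bA;\la,\ve\la^\kappa)$ and $v^1=\one_{[0,\la/2)}(\bA^{1/2})v$. Put $Y=KF+(KFX)^{1/2}$. Lemma \ref{ell}, with $h=\la/2$ and with $h=\ve\la^\kappa$, combined with \eqref{r3} and \eqref{bpsi}, gives
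\begin{align*}
\la^{\tau-\theta}\nl{v^1}&\le C\la^{\tau-\theta}\big(F+\la^{\tau-1/2}(FX)^{1/2}\big)\le CY,\\
\nl{v^2}&\le C\la^{1-\kappa}\big(F+\la^{\theta-1/2}(FX)^{1/2}\big)\le CY.
\end{align*}
Since $\Sigma v^0=p-\Sigma v^1-\Sigma v^2$, estimates \eqref{obs}, \eqref{r2} and \eqref{bpsi} yield
\begin{align*}
\nl{v^0}&\le C\la^{1-\theta}b(\Sigma v^0)^{1/2}\\
&\le C\big(\la^{1/2-\theta}(FX)^{1/2}+\la^{\tau-\theta}\nl{v^1}+\nl{v^2}\big)\le CY.
\end{align*}
Thus $X\le CY$, and so $X\le CKF$.

\medskip\noindent
{\bf Part 2: Sufficiency in (ii).} Let $\theta>1/2$ and assume \eqref{R}. For $x\in H$, write $[x]=(x,\dots,x)$. The orthogonal projection onto $\bH_c$ is $P\psi=\psi-N^{-1}[\Sigma\psi]$, and it is bounded on $\bV$. Fix $L\ge2$ such that $a(P\psi)\le\frac12L^2a(\psi)$ on $\bV$, and let $\mathcal W$ be the range of $\one_{[0,L\la]}(\bA_c^{1/2})$.

By \eqref{R} and the closed graph theorem, $|\Phi\psi|\le C|\bA_c\psi|$ on $D(\bA_c)$. The operators $A_jA^{-1}$ are bounded, so taking adjoints gives $|A^{-1}\Phi\psi|\le C|\psi|$. The moment inequality then shows that
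\begin{equation}\label{Phi}
|A^{-\mu}\Phi\psi|\le C\la^{2-2\mu}|\psi|,\qquad\forall\psi\in\mathcal W,\quad0\le\mu\le1.
\end{equation}

Suppose that $(T^c_{2-2\theta})$ holds and \eqref{est} fails. There is then a sequence with $\la\to\infty$, $X=1$ and $KF\to0$. By \eqref{r2}, \eqref{r3} and \eqref{bpsi},
\begin{equation}\label{small}
\la^{2\theta}b(p)\to0,\qquad|m(v,\psi)|\le o(1)\nl\psi\ \text{ uniformly in }\psi\in\bV.
\end{equation}

\noindent
{\bf Step 1.} We show that $\la|p|\to0$. Fix $\delta\in(0,1)$ and put $r=\one_{[0,\delta^2\la^2]}(A)p$. We have $m(v,[r])=a(v,[r])-\la^2|r|^2$ and $|a(v,[r])|\le C\delta\la|r|$. So \eqref{small} gives $\la|r|\le C\delta+o(1)$, with $C$ independent of $\delta$. Also $\la|p-r|\le C\delta^{-\theta}\la^{1-\theta}b(p)^{1/2}\to0$, because $1-\theta\le\theta$. As $\delta$ is arbitrary, the claim follows.

\medskip\noindent
{\bf Step 2.} Put $q=Pv$ and $e=N^{-1}[p]$, so that $v=q+e$. Let $q^0$ be the projection of $q$ onto $W(\bA_c;\la,h)$, where $h=\ve\la^{2-2\theta}=\ve\la/K$. Let $q^0+q^1$ be its projection onto $\mathcal W$, and let $q^2=q-q^0-q^1$. All these vectors are bounded in $\nl\cdot$. We show that $\nl{v-q^0}\to0$.

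For $\psi\in\mathcal W$, estimates \eqref{Phi} and \eqref{small} give
\begin{equation}\label{cross}
|m(e,\psi)|=N^{-1}|(p,\Phi\psi)|\le Cb(p)^{1/2}\la^{2-\theta}|\psi|\le o(K^{-1})\nl\psi.
\end{equation}
Since $\Sigma\psi=0$, we also have $|m(v,\psi)|\le F\nl\psi$ by \eqref{r1}. Hence $|m(q,\psi)|\le o(K^{-1})\nl\psi$ on $\mathcal W$. Lemma \ref{ell}, applied to $\bA_c$, gives $\nl{q^1}\to0$.

Next let $y=q^2+e$. Since $m(q^0+q^1,q^2)=0$, estimates \eqref{small} and \eqref{cross} imply
\[
m(y)=m(v,y)-m(q^0+q^1,e)\to0.
\]
On the other hand, $q^2=Py$. By Step 1 and the choice of $L$,
\[
\la^2|y|^2=\la^2|q^2|^2+o(1)\le L^{-2}a(Py)+o(1)\le\tfrac12a(y)+o(1).
\]
These two relations give $\nl y\to0$, and so $\nl{v-q^0}\to0$.

\medskip\noindent
{\bf Step 3.} Take $\psi=[A^{-1}\Phi q^0]$. By \eqref{Phi}, $\nl\psi\le C$. Using $\Sigma q^0=0$, Step 2 and \eqref{small}, we find
\[
|A^{-1/2}\Phi q^0|^2=m(q^0,\psi)\to0.
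\]
Condition $(T^c_{2-2\theta})$ now gives $\nl{q^0}\le C\la|q^0|\to0$. This contradicts $X=1$.

\medskip\noindent
{\bf Part 3: Necessity and optimality.} Let $0<h\le\la/2$. If $v$ is a unit vector of $W(\bA;\la,h)$, then $|(\bA-\la^2)v|\le3\la h$. Lemma \ref{lower} gives
\begin{equation}\label{low1}
1/M(\la)\le C\big(h+|A^{\theta/2}\Sigma v|^2\big).
\end{equation}
Let $\theta\le1/2$, and suppose that the condition in (i) fails. Then, along a sequence $\la\to\infty$, there are such vectors with $h=o(\la^{2\theta})$ and $|A^{\theta/2}\Sigma v|=o(\la^\theta)$. This is immediate for $\theta=-1$. For $\theta>-1$ it follows from $|\Sigma v|\to0$, because \eqref{pack} and the moment inequality give $|A^{\theta/2}\Sigma v|\le C\la^\theta|\Sigma v|^{1-|\theta|}$. By \eqref{low1}, estimate \eqref{est} fails.

Now let $\theta>1/2$, assume \eqref{R}, and let $v$ be a unit vector of $W(\bA_c;\la,h)$. Since $\bA_cv=P\bA v$,
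\[
m(v,\psi)=\big((\bA_c-\la^2)v,\psi\big)+N^{-1}(\Phi v,\Sigma\psi),\qquad\forall\psi\in\bV.
\]
Lemma \ref{lower} applies with $\alpha=3h$ and $\beta=C\la^{-1}|A^{-\theta/2}\Phi v|$. From \eqref{Phi} and $|A^{-\theta/2}\Phi v|\le|\Phi v|^{1-\theta}|A^{-1/2}\Phi v|^\theta$, we obtain
\begin{equation}\label{low2}
1/M(\la)\le Ch+C\la^{2-2\theta}\big(\la^{-1}|A^{-1/2}\Phi v|\big)^{2\theta}.
\end{equation}
If $(T^c_{2-2\theta})$ fails, the right side is $o(\la^{2-2\theta})$ along a sequence, and \eqref{est} fails.

Finally, let $\la^2$ tend to infinity in the spectrum of $\bA$ if $\theta\le1/2$, and in that of $\bA_c$ if $\theta>1/2$. The corresponding spectral subspace is nonzero for every $h>0$. Letting $h\to0$ in \eqref{low1} or \eqref{low2}, and using \eqref{pack} or \eqref{Phi}, we get $1/M(\la)\le C\la^{2\min\{\theta,1-\theta\}}$. This proves (iv). \qed

\section{Examples of application}\label{ex}

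Take $H=L^2(\Omega)$, where $\Omega\subset\mathbb R^d$ is bounded, open, connected and smooth. Let $c_1,\dots,c_N$ be real symmetric matrix fields on $\Omega$ that are measurable, bounded and uniformly positive definite. Let $\gamma\in L^\infty(\Omega)$ be bounded below by a positive constant. We shall use the condition
\begin{equation}\label{ord}
c_j(x)-c_{j-1}(x)\ge cI\quad\text{a.e. in }\Omega,\qquad j=2,\dots,N.
\end{equation}

\begin{enumerate}
\item {\bf Heterogeneous anisotropic membranes.} For $\theta\in[-1,1]$, consider
\[
\partial_t^2y_j-\dv(c_j\nabla y_j)+(-\Delta)^\theta\,\partial_t(y_1+\dots+y_N)=0,
\]
with Dirichlet boundary conditions. Under \eqref{ord}, Theorem \ref{main} gives \eqref{est} and its consequences for regularity and decay, with no smoothness of the coefficients.

Suppose now that the $c_j$ are continuous on $\overline\Omega$, and do not assume \eqref{ord}. \emph{For $\theta=1/2$, the semigroup is analytic if and only if}
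\begin{equation}\label{speeds}
c_j(x)\xi\cdot\xi\ne c_k(x)\xi\cdot\xi,\qquad\forall x\in\overline\Omega,\quad\xi\in\mathbb R^d\setminus\{0\},\quad j\ne k.
\end{equation}
Indeed, by connectedness and compactness, \eqref{speeds} implies \eqref{ord} after relabelling.

Conversely, suppose that $c_j(x_0)\xi\cdot\xi=c_k(x_0)\xi\cdot\xi=1$ with $j\ne k$. Given $\delta>0$, choose $\chi\in C_c^\infty(\Omega)$ of norm one, supported where $c_j$ and $c_k$ are within $\delta$ of their values at $x_0$. Put $\varphi=\chi e^{i\la\xi\cdot x}$. Freezing the coefficients at $x_0$ gives, for $l\in\{j,k\}$, $\la\ge1$ and $\psi\in H_0^1(\Omega)$,
\[
|m_l(\varphi,\psi)|\le(C\delta\la+C_\chi)\big(a_l(\psi)+\la^2|\psi|^2\big)^{1/2}.
\]
By Lemma \ref{ell}, the projection $\varphi_l$ of $\varphi$ onto $W(A_l;\la,\ve\la)$ satisfies $|\varphi-\varphi_l|\le3\ve^{-1}(C\delta+C_\chi/\la)$. Let $v_j=\varphi_j$ and $v_k=-\varphi_k$, the other components being zero. For any given $\ve$, this vector violates $(T_1)$ when $\delta$ is small and $\la$ is large. By Theorem \ref{iff}(i), the semigroup is not analytic.

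If the $c_j$ belong to $C^1(\overline\Omega)$, then \eqref{R} holds, by $H^2$ regularity for the Dirichlet problem for strongly elliptic systems. The semigroup is then analytic exactly when $\theta=1/2$ and \eqref{speeds} holds.

\medskip
\item {\bf A membrane and a clamped plate.} For $\mu>0$, consider
\begin{align*}
&y_{tt}-\Delta y-\dv\big(\gamma\nabla(y_t+z_t)\big)=0,\\
&z_{tt}+\mu\Delta^2z-\dv\big(\gamma\nabla(y_t+z_t)\big)=0,
\end{align*}
where $y$, $z$ and the normal derivative of $z$ vanish on $\partial\Omega$. Here $V_1=H_0^1(\Omega)$ and $V_2=H_0^2(\Omega)$. Since $D(A_2^{1/4})=[L^2,H_0^2]_{1/2}=H_0^1$, we have $B\asymp A_2^{1/2}\asymp A_1$. Moreover, $a_2(x)-a_1(x)\ge\frac12a_2(x)-C|x|^2$ on $V_2$. By Remark \ref{lot}, with $\sigma=\nu=1$ and $\theta=\tau=1/2$, the semigroup is analytic for every $\mu>0$. Let $\omega$ be the first Dirichlet eigenvalue of $-\Delta$. Then $A_2\ge\mu\omega A_1$, so Theorem \ref{main} also gives exponential stability when $\mu\omega>1$.

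\medskip
\item {\bf Plates with equal rigidities and different tensions.} Let $A_j=\Delta^2-\dv(c_j\nabla\,\cdot)$ with clamped boundary conditions, and assume \eqref{ord}. Since $D(A_j^{1/4})=H_0^1(\Omega)$, hypothesis \eqref{H1} holds with $\sigma=\nu=1/2$. For the viscous damping $B=\gamma$ we have $\theta=\tau=0$ and $s=0$, so the semigroup is exponentially stable. For the structural damping $B=-\dv(\gamma\nabla\,\cdot)$ we have $\theta=\tau=1/2$ and $s=-1$, so $\|S(t)Z^0\|\le C(1+t)^{-1}\|Z^0\|_{D(\cA)}$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AHT} K. Ammari, F. Hassine and L. Tebou, Regularity and stability of two coupled Euler--Bernoulli equations with a localized singular structural damping, arXiv:2602.13525 (2026).

\bibitem{AST} K. Ammari, F. Shel and L. Tebou, Regularity and stability of the semigroup associated with some interacting elastic systems I: a degenerate damping case, \emph{J. Evol. Equ.} 21 (2021), 4973--5002; arXiv:2102.13217.

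\bibitem{AST2} K. Ammari, F. Shel and L. Tebou, Regularity of the semigroups associated with some damped coupled elastic systems II: a nondegenerate fractional damping case, \emph{Math. Methods Appl. Sci.} 46 (2023), 4289--4302.

\bibitem{ABHN} W. Arendt, C.J.K. Batty, M. Hieber and F. Neubrander, \emph{Vector-valued Laplace Transforms and Cauchy Problems}, 2nd ed., Birkh\"auser, Basel, 2011.

\bibitem{BT} A. Borichev and Y. Tomilov, Optimal polynomial decay of functions and operator semigroups, \emph{Math. Ann.} 347 (2010), 455--478.

\bibitem{CT1} S. Chen and R. Triggiani, Proof of extensions of two conjectures on structural damping for elastic systems, \emph{Pacific J. Math.} 136 (1989), 15--55.

\bibitem{CT2} S. Chen and R. Triggiani, Gevrey class semigroups arising from elastic systems with gentle dissipation: the case $0<\alpha<1/2$, \emph{Proc. Amer. Math. Soc.} 110 (1990), 401--415.

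\bibitem{CPSST} R. Chill, L. Paunonen, D. Seifert, R. Stahn and Y. Tomilov, Non-uniform stability of damped contraction semigroups, \emph{Anal. PDE} 16 (2023), 1089--1132.

\bibitem{EL} D. Eschw\'e and M. Langer, Variational principles for eigenvalues of self-adjoint operator functions, \emph{Integral Equations Operator Theory} 49 (2004), 287--321.

\bibitem{Hu} F.L. Huang, Characteristic conditions for exponential stability of linear dynamical systems in Hilbert spaces, \emph{Ann. Differential Equations} 1 (1985), 43--56.

\bibitem{KLT} Z. Kuang, Z. Liu and L. Tebou, Optimal semigroup regularity for velocity coupled elastic systems: a degenerate fractional damping case, \emph{ESAIM Control Optim. Calc. Var.} 28 (2022), Paper No. 46.

\bibitem{Pr} J. Pr\"uss, On the spectrum of $C_0$-semigroups, \emph{Trans. Amer. Math. Soc.} 284 (1984), 847--857.

\bibitem{RTTT} K. Ramdani, T. Takahashi, G. Tenenbaum and M. Tucsnak, A spectral approach for the exact observability of infinite-dimensional systems with skew-adjoint generator, \emph{J. Funct. Anal.} 226 (2005), 193--229.

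\bibitem{RZ} B. Rao and Q. Zhang, Polynomial stability for weakly coupled system with partial controls, arXiv:2604.00521 (2026).

\bibitem{Ta} S.W. Taylor, \emph{Gevrey regularity of solutions of evolution equations and boundary controllability}, Ph.D. thesis, University of Minnesota, 1989.

\bibitem{T1} L. Tebou, Simultaneous observability and stabilization of some uncoupled wave equations, \emph{C. R. Math. Acad. Sci. Paris} 350 (2012), 57--62.

\bibitem{T2} L. Tebou, Simultaneous stabilization of a system of interacting plate and membrane, \emph{Evol. Equ. Control Theory} 2 (2013), 153--172.

\end{thebibliography}

\end{document}
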